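\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm (}\theenumi{\rm )}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pnai}{(\mathrm{P}_{\mathrm{nai}})}

\begin{document}

\title[Smallest vectors in limit cones]{Smallest vectors in limit cones and ping-pong partners in linear groups}
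\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Zariski dense subgroup of a connected semisimple adjoint group in characteristic zero. Bekka, Cowling and de la Harpe asked whether finitely many non-trivial elements of $\Gamma$ have a common ping-pong partner in $\Gamma$. We settle this question for torsion elements, and more generally for finite subgroups: a common partner exists if and only if each subgroup projects injectively to a simple factor. For simple groups we answer the question positively for arbitrary elements, unless the type is $A_n$ $(n\geq 2)$, $D_{2n+1}$ or $E_6$ and all adjoint traces of $\Gamma$ are algebraic. That case remains open in general, but we settle it for discrete subgroups of real forms whose restricted Weyl group contains $-1$. The main tool is an analogue, for the limit cone of $\Gamma$, of Okuda's smallest nilpotent orbit with real points.
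\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{section:intro}

Let $G_\C$ be a connected complex semisimple group with trivial center, and $\Gamma$ a Zariski dense subgroup of $G_\C$. Thus $G_\C$ is the direct product of its simple factors. A Zariski dense subgroup of a real form of $G_\C$ is an example of such a $\Gamma$.

An element $\gamma\in\Gamma$ of infinite order is a \emph{ping-pong partner} of a subgroup $H$ if the natural map
\[
H*\langle\gamma\rangle\longrightarrow\langle H,\gamma\rangle
\]
is an isomorphism. A partner of an element $h$ is a partner of $\langle h\rangle$. One says that $\Gamma$ has \emph{property $\Pnai$} if any finitely many non-trivial elements of $\Gamma$ have a common partner in $\Gamma$.

Bekka, Cowling and de la Harpe introduced this property in their work on the simplicity of reduced $C^*$-algebras. They proved it for Zariski dense subgroups of simple Lie groups of real rank one, and asked whether it holds in semisimple Lie groups of arbitrary rank \cite[Theorem 3 and Remark 3]{BCH}. The question is repeated in \cite[Question 17]{dlH} and \cite[Question 3.1]{JTT}.

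The first theorem answers it completely for torsion elements:

\begin{thm}\label{thm:finite}
For non-trivial finite subgroups $H_1,\dots,H_r$ of $\Gamma$, the following two conditions are equivalent$:$
\begin{enumerate}
\item $H_1,\dots,H_r$ have a common partner in $\Gamma$.
\item Each $H_i$ projects injectively to some simple factor of $G_\C$.
\end{enumerate}
If they hold, then every coset of every finite index subgroup of $\Gamma$ contains a Zariski dense set of common partners.
\end{thm}

We call an irreducible root system \emph{asymmetric} if its Weyl group does not contain $-1$. The asymmetric types are $A_n$ and $D_{2n+1}$ with $n\geq2$, and $E_6$. The second theorem allows elements of any order:

\begin{thm}\label{thm:elements}
Assume one of the following$:$
\begin{enumerate}
\item \label{item:trace} For each simple factor of $G_\C$ of asymmetric type, if there is any, some element of $\Gamma$ has transcendental trace on the Lie algebra of that factor.
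\item \label{item:discrete} $\Gamma$ is a discrete subgroup of a real form $G$ of $G_\C$, and no simple factor of $G$ has an asymmetric restricted root system.
\end{enumerate}
Then the elements of a finite set $I\subset\Gamma\setminus\{1\}$ have a common partner in $\Gamma$ if and only if each torsion element of $I$ has the same order as its projection to some simple factor of $G_\C$.
\end{thm}

A simple Lie group with trivial center projects injectively to each simple factor of its complexification. Hence we obtain:

\begin{cor}\label{cor:simple}
Let $\Gamma$ be a Zariski dense subgroup of a connected simple Lie group $G$ with trivial center and Lie algebra $\mathfrak g$. Then $\Gamma$ has property $\Pnai$ in each of the following cases$:$
\begin{enumerate}
\item The simple ideals of $\mathfrak g_\C$ are of type $A_1$, $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$ or $G_2$.
\item Some element of $\Gamma$ has transcendental trace on $\mathfrak g$.
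\item $\Gamma$ is discrete, and $\mathfrak g$ is not isomorphic to one of
\begin{gather*}
\mathfrak{sl}(n+1,\R),\ \mathfrak{sl}(n+1,\C),\ \mathfrak{sl}(n+1,\mathbb H),\ \mathfrak{so}(2n+1,2n+1),\\
\mathfrak{so}(4n+2,\C)\quad(n\geq2),\qquad \mathfrak e_{6(6)},\ \mathfrak e_{6(-26)},\ \mathfrak e_{6,\C}.
\end{gather*}
\end{enumerate}
\end{cor}

For instance, property $\Pnai$ holds for $PSL(n,\Z[t])$ with $n\geq 2$, and for all lattices in adjoint simple groups of Hermitian type.

Let us compare these statements with earlier work. Janssens, Temmerman and Thilmany \cite{JTT} gave a criterion for finite subgroups to have a dense set of common partners. They verified it for products of real inner forms of $(P)GL_n$, and pointed out the obstruction caused by direct products. Soifer and Vishkautsan \cite{SV} treated hyperbolic, unipotent and torsion elements of $PSL(n,\Z)$. The preprint of Poznansky \cite{Po} approaches the question by ping-pong over local fields and states positive results, in particular outside the asymmetric types. To our knowledge, the transversality of torsion elements needed there has not been established. We use no result of these three papers.

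The difficulty is to find one flag variety on which $\Gamma$ has proximal elements and on which every non-trivial element of $H_i$ moves some flag to an opposite flag. The flag variety of the highest short root has the second property, but may lack the first. This is already visible for $PSL(n,\mathbb H)$, where that variety has no real point.

Okuda \cite{Ok} met the same phenomenon for nilpotent orbits. When the minimal complex nilpotent orbit misses a real form, there is still a smallest non-zero orbit that meets it, and a contraction by the split torus shows that every other one degenerates to it. Its characteristic is a multiple of the orthogonal projection of the coroot of the highest root to the split Cartan subspace \cite[Theorem 1.1 and Proposition 5.1]{Ok}. We carry this idea over from a real form to an arbitrary Zariski dense subgroup, whose limit cone takes the place of the split Cartan subspace.

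Here is the precise statement. By a \emph{valued field} we mean $\C$, a finite extension of $\Q_p$, or a field $F((t))$ with $F$ of characteristic zero and with the $t$-adic absolute value. Let $\G$ be a split simple adjoint group over a valued field $k$. Let $\h_+$ be its closed Weyl chamber, $\iota=-w_0$ the opposition involution, $\kappa:\G(k)\to\h_+$ the Cartan projection, and $\phi$ the highest short root. In the simply laced case all roots count as short. The \emph{limit cone} $\Lim_\Gamma$ of $\Gamma\subset\G(k)$, studied by Benoist \cite{Be}, is the closed cone of all limits of $\kappa(g_n)/t_n$ with $g_n\in\Gamma$ and $t_n\to\infty$. For $\mu\in\h_+$, let $P_\mu$ be the standard parabolic subgroup whose Levi factor has the roots vanishing at $\mu$.

\begin{thm}\label{thm:smallest}
Let $\Gamma\subset\G(k)$ be Zariski dense and unbounded, and let $\mu$ be a vector of smallest length in $\{\,A\in\Lim_\Gamma\mid\phi(A)=2\,\}$. Then the following hold$:$
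\begin{enumerate}
\item $\iota\mu=\mu$.
\item Every semisimple element of $\Gamma\setminus\{1\}$ sends some point of $\G/P_\mu$ to an opposite point.
\item If $\G$ is simply laced, then so does every element of $\Gamma\setminus\{1\}$.
\end{enumerate}
\end{thm}

When $\Gamma$ is a non-compact real form of a simply laced group, $\mu$ is the characteristic of Okuda's orbit (Example \ref{example:real}).

\begin{rem}
\begin{itemize}
\item We do not answer the question of \cite{BCH} in every case. For a simple group, what remains is the asymmetric types with algebraic traces, and there only the finite sets containing an element of infinite order to which Proposition $\ref{prop:cyclic}$ does not apply. An example is a matrix in $SL(3,\Z)$ whose characteristic polynomial is irreducible and has non-real roots. We do not know whether it has a partner.
\item Theorem $\ref{thm:finite}$ fails for disconnected groups. Let $H\subset PO(2n,\C)$, $n\geq 3$, be a finite group containing the classes of a reflection $s$ and of an orthogonal matrix $J$ with $J^2=-1$. Since $Jv\perp v$ for all $v$, every conjugate $s'$ of $s$ commutes with $Js'J^{-1}$. So $H$ has no partner.
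\end{itemize}
\end{rem}

Section \ref{section:prelim} fixes notation and collects tools. Theorem \ref{thm:smallest} is proved in Section \ref{section:smallest}. Section \ref{section:tables} gives a sufficient condition for the existence of common partners. In Section \ref{section:proofs} we verify it and deduce Theorems \ref{thm:finite} and \ref{thm:elements}.

\section{Preliminary results}\label{section:prelim}

\subsection{Cartan and Jordan projections}\label{subsection:Cartan}

In this subsection and the next, $\G$ is a split simple adjoint group over a valued field $k$. Fix a split maximal torus $\T$ and a system of simple roots. Let $\h$ be the real span of the cocharacters of $\T$, with a Weyl group invariant inner product.

A \emph{dominant weight} will always be a non-zero dominant character $\omega$ of $\T$. We write $V_\omega$ for the irreducible representation with highest weight $\omega$, equipped with a norm, and $v_\omega$ for a highest weight vector. Let $X_\omega\subset\mathbb P(V_\omega)$ be the orbit of $[v_\omega]$, a projective variety. The set of simple roots not orthogonal to $\omega$ is denoted by $\supp\omega$. Likewise $\supp A$ is the set of simple roots not vanishing at $A\in\h_+$. If $\chi\neq\omega$ is a weight of $V_\omega$, then $\omega-\chi$ is a sum of simple roots, at least one of which lies in $\supp\omega$.

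\begin{fact}[Cartan decomposition; see {\cite[Section 4.4]{BT}} for $k\neq\C$]\label{fact:Cartan}
There is a bounded subgroup $K$ of $\G(k)$ such that every $g\in\G(k)$ lies in $KaK$ for some $a\in\T(k)$ with $|\alpha(a)|\geq1$ for all simple roots $\alpha$. The vector $\kappa(g)\in\h_+$ given by $\chi(\kappa(g))=\log|\chi(a)|$ for all characters $\chi$ depends only on $g$.
\end{fact}

It follows that $\kappa(g^{-1})=\iota\kappa(g)$, and that operator norms satisfy
\begin{align}
\log\|g\|_{V_\omega}&=\omega(\kappa(g))+O(1),\label{eq:norm}\\
\log\|g\|_{\wedge^2V_\omega}&=(2\omega-\alpha)(\kappa(g))+O(1)\quad\text{if }\supp\omega=\{\alpha\}.\label{eq:wedge}
\end{align}

The semisimple part of $g$ is conjugate, over a finite extension of $k$, to an element $s$ of $\T$ with $|\alpha(s)|\geq1$ for all simple roots $\alpha$. The \emph{Jordan projection} $\nu(g)\in\h_+$ is given by $\chi(\nu(g))=\log|\chi(s)|$. It is the limit of $\kappa(g^n)/n$. The element $g$ is \emph{proximal} on $V_\omega$ if it has only one eigenvalue of maximal absolute value, counted with multiplicity. This happens exactly when $\supp\omega\subset\supp\nu(g)$.

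\subsection{Transverse elements}

The representations $V_\omega$ and $V_{\iota\omega}$ are dual to each other. Using the invariant pairing, put
\[
\Delta_\omega(g):=\langle gv_\omega,v_{\iota\omega}\rangle .
\]
This is the matrix entry of $g$ from the highest to the lowest weight space. Up to a non-zero constant, $\Delta_{\omega+\omega'}=\Delta_\omega\Delta_{\omega'}$.

We call $\omega$ \emph{self-dual} if $\iota\omega=\omega$. The pairing is then a symmetric or alternating form on $V_\omega$, and the points of $X_\omega$ are isotropic lines. Two points $[v],[v']$ of $X_\omega$ are opposite flags if and only if $\langle v,v'\rangle\neq0$. Every non-empty $\iota$-stable set of simple roots is the support of a self-dual dominant weight.

\begin{defn}
Let $\omega$ be self-dual. An element $h\in\G(k)$ is \emph{$\omega$-transverse} if $\Delta_\omega$ does not vanish identically on the conjugacy class of $h$. Equivalently, the equation $\langle hv,v\rangle=0$ defines a proper closed subset of $X_\omega$.
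\end{defn}

This notion has been studied in the language of Bruhat cells \cite{EG} and of domestic automorphisms of buildings \cite{PV}. We shall not need the classifications obtained there.

\subsection{Zariski dense subgroups}\label{subsection:dense}

Now let $\G$ be a split semisimple adjoint group over a field $E$ of characteristic zero, and $\Gamma\subset\G(E)$ a Zariski dense subgroup. A \emph{place} consists of an embedding of $E$ into a valued field $k$ and a simple factor $\G_1$ of $\G$. At a place, the notation above applies to elements of $\G(E)$ through the projection to $\G_1(k)$.

Finitely many non-zero regular functions on $\G$, possibly with coefficients in different extensions of $E$, are simultaneously non-zero at some point of $\Gamma$. To see this, expand the coefficients in bases over $E$ and use that $\G$ is irreducible. The same holds for any coset of a finite index subgroup of $\Gamma$.

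The next two lemmas are variants of results of Abels, Margulis and Soifer \cite{AMS}. We give proofs because $F((t))$ is not locally compact.

\begin{lem}\label{lem:finite_set}
For $i=1,\dots,r$, let $k_i\supset E$ be a valued field and $W_i$ a finite-dimensional normed space of regular functions on $\G$ over $k_i$. There are a finite set $S\subset\Gamma$ and $c>0$ with the following property$:$ for any $f_1\in W_1,\dots,f_r\in W_r$, some $x\in S$ satisfies $|f_i(x)|\geq c\|f_i\|$ for all $i$.
\end{lem}

\begin{proof}
Put $d_i=\dim W_i$. We choose points of $\Gamma$ one at a time so that, for every $i$, the evaluations at any $d_i$ or fewer of them are linearly independent on $W_i$. This is possible: for each $i$ and each set of fewer than $d_i$ earlier points, take a non-zero function in $W_i$ vanishing on that set, and choose the next point outside the zeros of all these functions.

Let $S$ consist of $1+\sum d_i$ such points. The maximum of $|f|$ over any $d_i$ points of $S$ is a norm on $W_i$. So for small $c$, the inequality $|f_i(x)|<c\|f_i\|$ holds at no more than $d_i$ points of $S$.
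\end{proof}

\begin{lem}\label{lem:proximal}
Suppose that finitely many places are given, repetitions allowed, and at the $i$-th place a simple root $\alpha_i$ which is unbounded on $\kappa(\Gamma)$. Then some $g\in\Gamma$ satisfies $\alpha_i(\nu(g))>0$ for all $i$.
\end{lem}

\begin{proof}
Let $V_i$ be an irreducible representation at the $i$-th place whose highest weight has support $\{\alpha_i\}$, and put $\delta_i(g)=\|g\|_{\wedge^2V_i}/\|g\|_{V_i}^2$. By \eqref{eq:norm} and \eqref{eq:wedge}, $\delta_i$ is bounded and has infimum $0$ on $\Gamma$.

By Burnside's theorem, the functions $x\mapsto\tr(Ax)$ with $A\in\operatorname{End}V_i$ form a space isomorphic to $\operatorname{End}V_i$. Apply Lemma \ref{lem:finite_set} to these spaces. Given $g,g'\in\Gamma$, take $A=g'v\otimes(\ell\circ g)$, where the vector $v$ and the linear form $\ell$ realize $\|g'\|$ and $\|g\|$ up to a constant. We find $x\in S$ with $\|gxg'\|\geq c'\|g\|\|g'\|$ on every $V_i$. Hence $\delta_i(gxg')\leq C\delta_i(g)\delta_i(g')$ for all $i$, with $C$ independent of $g,g'$. Repeating this gives a sequence $g_n\in\Gamma$ with $\delta_i(g_n)\to0$ for all $i$.

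Next choose $x_n\in S$ with $|\tr(g_nx_n)|\geq c\|g_n\|$ on every $V_i$. The largest absolute value of an eigenvalue of $g_nx_n$ is then at least a constant times $\|g_n\|$, whereas the product of the two largest is $o(\|g_n\|^2)$. So $g_nx_n$ is proximal on every $V_i$ for large $n$.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $\sigma$ be an automorphism of a variety and $Z$ a Zariski closed subset. If $\sigma^nx\in Z$ for all large $n$, then $x\in Z$.
\end{lem}

\begin{proof}
The Zariski closures $Z_N$ of $\{\sigma^nx\mid n\geq N\}$ decrease. Thus $Z_N=Z_{N+1}=\sigma Z_N$ for large $N$, and $x\in Z_N\subset Z$.
\end{proof}

We shall also use two results of Tits.

\begin{fact}[{\cite[Theorem 3 and Lemma 4.1]{Ti}}]\label{fact:Tits}
\begin{enumerate}
\item In characteristic zero, a Zariski dense subgroup of a connected semisimple group contains a finitely generated Zariski dense subgroup.
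\item If $E$ is a finitely generated field and $z\in E^\times$ is not a root of unity, then $E$ embeds into a local field in which $|z|\neq1$.
\end{enumerate}
\end{fact}

\section{Proof of Theorem \ref{thm:smallest}}\label{section:smallest}

We work in the setting of Theorem \ref{thm:smallest}. The vector $\mu$ exists because $\Lim_\Gamma\neq\{0\}$ and $\phi$ is positive on $\h_+\setminus\{0\}$. Note that $\phi$ is a self-dual dominant weight. The proof is divided into two lemmas:

\begin{lem}\label{lem:short_root}
Every semisimple element of $\G(k)\setminus\{1\}$ is $\phi$-transverse. If $\G$ is simply laced, every element of $\G(k)\setminus\{1\}$ is $\phi$-transverse.
\end{lem}

\begin{lem}\label{lem:degeneration}
Let $h\in\Gamma$ be $\phi$-transverse. Then $\iota\mu=\mu$, and $h$ is $\omega$-transverse for every self-dual $\omega$ with $\supp\omega=\supp\mu$.
\end{lem}

By Zariski density, $\Gamma$ contains an element at which $\Delta_\phi\neq0$, and such an element is $\phi$-transverse. Since $X_\omega=\G/P_\mu$, the two lemmas give Theorem \ref{thm:smallest}.

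\begin{proof}[Proof of Lemma $\ref{lem:short_root}$]
We may work over an algebraic closure of $k$. Let $Y$ be a root vector for $-\phi$. The vectors $v_\phi$, $Yv_\phi$, $Y^2v_\phi$ are non-zero, of weights $\phi,0,-\phi$, and $Y^3v_\phi=0$. Put $c=\frac12\langle Y^2v_\phi,v_\phi\rangle\neq0$. By invariance, $\langle v_\phi,Y^2v_\phi\rangle=2c$ and $\langle Yv_\phi,Yv_\phi\rangle=-2c$.

Let $h\neq1$ be semisimple; we may assume $h\in\T$. The short roots generate the root lattice, which is the character group of $\T$, and they form one Weyl group orbit. After a conjugation we therefore have $\phi(h)\neq1$. For $v=\exp(Y)v_\phi$ we get
\[
\langle hv,v\rangle=c\,\bigl(\phi(h)-2+\phi(h)^{-1}\bigr)\neq0 .
\]

Now let $\G$ be simply laced. The closure of a non-trivial conjugacy class contains either a non-trivial semisimple element or, if the class is unipotent, the minimal unipotent class \cite[Chapter 4.3]{CM}. The latter is the class of $\exp Y$, and $\Delta_\phi(\exp Y)=c$. In both cases $\Delta_\phi$ does not vanish identically on the closure.
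\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem:degeneration}$]
Choose $g_n\in\Gamma$ and $t_n\to\infty$ with $\kappa(g_n)/t_n\to\mu$. Write $g_n=b_na_nb_n'$ with $b_n,b_n'\in K$ and $a_n\in\T(k)$ as in Fact \ref{fact:Cartan}.

The regular function $f(x)=\Delta_\phi(xhx^{-1})$ is non-zero, and its left translates span a finite-dimensional space. As $K$ is bounded, the norms of the translates $x\mapsto f(b_n^{-1}x)$ are bounded below. Lemma \ref{lem:finite_set} gives elements $x_n$ of a finite subset of $\Gamma$ and $c>0$ such that
\[
y_n:=b_n^{-1}x_nhx_n^{-1}b_n\quad\text{satisfies}\quad|\Delta_\phi(y_n)|\geq c .
\]
The sequence $y_n$ is bounded. Consider $g_n':=g_n^{-1}x_nhx_n^{-1}g_n\in\Gamma$, whose Cartan projection is that of $a_n^{-1}y_na_n$. By \eqref{eq:norm}, for every dominant weight $\chi$,
\[
\chi(\kappa(g_n'))\leq\chi\bigl(\kappa(g_n)+\iota\kappa(g_n)\bigr)+O(1).
\]
After passing to a subsequence, $\kappa(g_n')/t_n$ converges to some $\mu'\in\Lim_\Gamma$, and
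\begin{equation}\label{eq:dominance}
\chi(\mu')\leq\chi(\mu+\iota\mu)\quad\text{for every dominant weight }\chi .
\end{equation}
On the other hand, $\Delta_\phi(a_n^{-1}y_na_n)=\phi(a_n)^2\Delta_\phi(y_n)$ is a matrix entry of $a_n^{-1}y_na_n$ on $V_\phi$. Hence $\phi(\mu')\geq2\phi(\mu)=4$, and \eqref{eq:dominance} gives $\phi(\mu')=4$. The minimality of $\mu$ now implies $|\mu'|\geq2|\mu|$.

The inner product with $\mu'\in\h_+$ is a non-negative combination of dominant weights. So \eqref{eq:dominance} yields
\[
|\mu'|^2\leq(\mu',\mu+\iota\mu)\leq|\mu'|\,|\mu+\iota\mu|\leq2|\mu'|\,|\mu|\leq|\mu'|^2 .
\]
Equality holds throughout, and therefore
\begin{equation}\label{eq:equality}
\iota\mu=\mu,\qquad\mu'=2\mu .
\end{equation}

Suppose that $h$ is not $\omega$-transverse. In a weight basis of $V_\omega$, an entry of $a_n^{-1}y_na_n$ from weight $\chi$ to weight $\chi'$ is $O(e^{(\chi-\chi')(\kappa(g_n))})$. The entry for $(\chi,\chi')=(\omega,-\omega)$ vanishes, since $y_n$ is conjugate to $h$. Every other pair satisfies $(\chi-\chi')(\mu)<2\omega(\mu)$, since $\supp\omega=\supp\mu$. By \eqref{eq:norm} we get $\omega(\mu')<2\omega(\mu)$, contrary to \eqref{eq:equality}.
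\end{proof}

\begin{example}\label{example:real}
Let $k=\C$, let $\G$ be simply laced, and let $\Gamma$ be a non-compact real form with complex conjugation $\tau$. With compatible positive systems, $\Lim_\Gamma$ is the closed chamber of a split Cartan subspace $\mathfrak a\subset\h$, and $\phi|_{\mathfrak a}$ is the highest restricted root $\lambda$. So $\mu$ is the coroot $A_\lambda$. By \cite[Theorem 1.2 and Proposition 5.1]{Ok}, it equals the coroot $H_\phi$ except for $\mathfrak{su}^*(2m)$, $\mathfrak{so}(2m-1,1)$ and $\mathfrak e_{6(-26)}$, where it equals $H_\phi+\tau H_\phi$.
\end{example}

\section{Ping-pong partners and generic flags}\label{section:tables}

We return to the setting of Section \ref{subsection:dense}. A property is said to hold for \emph{generic} $[v]\in X_\omega(k)$ if it holds outside a countable union of proper Zariski closed subsets of $X_\omega$.

\begin{defn}
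A \emph{table} for a non-trivial subgroup $H$ of $\G(E)$ consists of a place and a self-dual dominant weight $\omega$ at that place, such that$:$
\begin{itemize}
\item[(T1)] every root in $\supp\omega$ is unbounded on $\kappa(\Gamma)$;
\item[(T2)] for generic $[v]\in X_\omega(k)$,
\begin{equation}\label{eq:safe}
\inf_{h\in H\setminus\{1\}}\frac{|\langle hv,v\rangle|}{\|h\|_{V_\omega}}>0 .
\end{equation}
\end{itemize}
\end{defn}

This section is devoted to the following criterion. Different subgroups may use different places.

\begin{prop}\label{prop:criterion}
Suppose that each of $H_1,\dots,H_r$ has a table. Then every coset of every finite index subgroup of $\Gamma$ contains a Zariski dense set of common partners of $H_1,\dots,H_r$.
\end{prop}

Let $V_i$ and $X_i$ be the representation and the flag variety of the $i$-th table. On $\mathbb P(V_i)$ put
\[
p([v],[v'])=\frac{|\langle v,v'\rangle|}{\|v\|\|v'\|}.
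\]
By (T1) and Lemma \ref{lem:proximal}, some $g\in\Gamma$ is proximal on every $V_i$. By self-duality, so is $g^{-1}$. Let $g_i^\pm\in X_i$ be the attracting points of $g^{\pm1}$. The repelling hyperplane of $g^{\pm1}$ is the orthogonal of $g_i^\mp$. Thus $p(g_i^+,g_i^-)>0$, and for every $\varepsilon>0$,
\begin{equation}\label{eq:contraction}
g^{\pm n}x\to g_i^\pm\quad\text{uniformly on }\{\,x\in\mathbb P(V_i)\mid p(x,g_i^\mp)\geq\varepsilon\,\}.
\end{equation}
Let $\Lambda$ be the closure of the $\Gamma$-orbit of $g^+=(g_1^+,\dots,g_r^+)$ in the complete metric space $\prod_i\mathbb P(V_i)$. It is contained in $\prod_iX_i$.

\begin{lem}\label{lem:nowhere_dense}
If $Z$ is a proper Zariski closed subset of $X_j$, then the closed set $\{\xi\in\Lambda\mid\xi_j\in Z\}$ has empty interior in $\Lambda$.
\end{lem}

\begin{proof}
Otherwise, after translating $Z$ by an element of $\Gamma$, we may assume that $g^+$ is an interior point. Choose $f\in\Gamma$ with $fg_j^+\notin Z$ and $p(fg_i^+,g_i^-)>0$ for all $i$. Then $g^nfg^+\to g^+$, so $g^nfg_j^+\in Z$ for large $n$. This contradicts Lemma \ref{lem:orbit}.
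\end{proof}

The rest of the argument is the ping-pong construction of Tits \cite{Ti}, started from a point given by Baire's theorem.

\begin{proof}[Proof of Proposition $\ref{prop:criterion}$]
By (T2), Lemma \ref{lem:nowhere_dense} and Baire's theorem, there is $\xi\in\Lambda$ such that each $\xi_i$ satisfies \eqref{eq:safe} for $H_i$. The forms $(v,v')\mapsto\langle hv,v'\rangle$ have norm $O(\|h\|)$, and $p(\xi_i,\xi_i)=0$. So there are $c>0$ and open neighborhoods $U_i$ of $\xi_i$ in $\mathbb P(V_i)$ such that
\begin{equation}\label{eq:separation}
p(x,y)<c\leq p(hx,y)\quad\text{for }x,y\in U_i,\ h\in H_i\setminus\{1\}.
\end{equation}
In particular $U_i':=\bigcup_{h\in H_i\setminus\{1\}}hU_i$ is disjoint from $U_i$.

Replacing $g$ by a conjugate, we may assume $g_i^+\in U_i$ for all $i$. Choose $f_1\in\Gamma$ with $p(f_1g_i^\pm,g_i^-)>0$ for all $i$ and both signs, and conjugate $g$ by $g^nf_1$ with $n$ large. By \eqref{eq:contraction}, we may thus assume that both $g_i^+$ and $g_i^-$ lie in $U_i$ for all $i$.

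Take $0<\varepsilon<c$ smaller than every $p(g_i^+,g_i^-)$, and put
\[
B_i^\pm=\{\,x\mid p(x,g_i^\mp)\geq\varepsilon\,\}.
\]
Then $U_i\cap B_i^\pm$ is a neighborhood of $g_i^\pm$, and $U_i'\subset B_i^+\cap B_i^-$ by \eqref{eq:separation}.

Let $f\in\Gamma$ satisfy $p(fg_i^+,g_i^-)>0$ for all $i$. Then also $p(f^{-1}g_i^-,g_i^+)>0$. Put $\gamma_n=g^nfg^n$. Applying \eqref{eq:contraction} twice, we see that for large $n$,
\[
\gamma_n^{\pm1}B_i^\pm\subset U_i\cap B_i^\pm\quad\text{for all }i .
\]
Hence $\gamma_n^mU_i'\subset U_i$ for all $m\neq0$, while $hU_i\subset U_i'$ for all $h\in H_i\setminus\{1\}$. So $\gamma_n$ has infinite order, and by the ping-pong lemma it is a partner of every $H_i$.

Finally, it suffices to treat a coset of a normal subgroup, of index $d$ say. Suppose that the common partners in this coset lie in a proper Zariski closed subset $Z$ of $\G$. We can choose $f$ as above in the coset and outside $Z$. Then $\gamma_{dn}$ lies in the coset, so $g^{dn}fg^{dn}\in Z$ for large $n$. This contradicts Lemma \ref{lem:orbit}.
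\end{proof}

\section{Proofs of Theorem \ref{thm:finite} and Theorem \ref{thm:elements}}\label{section:proofs}

Write $G_\C=\G(\C)$ with $\G$ split over $\Q$. By Fact \ref{fact:Tits} (i), we may replace $\Gamma$ by a finitely generated Zariski dense subgroup containing any prescribed finite set. We include in this set the given finite subgroups or elements, a representative of the given coset, and the elements with transcendental trace in Theorem \ref{thm:elements} \eqref{item:trace}. Then $\Gamma\subset\G(E)$ for a finitely generated subfield $E$ of $\C$. We enlarge $E$ so that the semisimple parts of the given elements are conjugate over $E$ into the split torus.

Both theorems will be deduced from the next two propositions:

\begin{prop}\label{prop:finite}
A non-trivial finite subgroup of $\Gamma$ which projects injectively to a simple factor of $\G$ has a table.
\end{prop}

\begin{prop}\label{prop:cyclic}
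Fix a place $(k,\G_1)$ and $h\in\Gamma$. Assume that the image of $h$ in $\G_1(k)$ has infinite order, and that in its Jordan decomposition $su$ the element $s$ is conjugate over $k$ into the split torus. Put $\nu=\nu(h)$. Then $\langle h\rangle$ has a table in each of the following cases$:$
\begin{itemize}
\item[(a)] $\supp\nu\cap\iota(\supp\nu)\neq\emptyset$.
\item[(b)] $k=\C$, $\nu=0$ and $u\neq1$.
\item[(c)] $k=F((t))$, $\G_1$ is simply laced, and $\Gamma$ is unbounded in $\G_1(k)$.
\end{itemize}
\end{prop}

Cases (a) and (b) concern elements with an attracting and a repelling point, and are in the spirit of \cite{Ti,Po,SV}. In case (c), nothing is assumed about the dynamics of $h$, which may even generate a bounded group.

\subsection{Finite subgroups}

\begin{proof}[Proof of Proposition $\ref{prop:finite}$]
Let $H$ project injectively to $\G_1$. Only finitely many roots of unity have degree at most $\dim\G_1$ over $E$, and by Zariski density the adjoint trace of $\G_1$ takes infinitely many values on $\Gamma$. So some element of $\Gamma$ has an eigenvalue on the Lie algebra of $\G_1$ which is not a root of unity. By Fact \ref{fact:Tits} (ii), there is a place $(k,\G_1)$ at which $\Gamma$ is unbounded.

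Take $\mu$ as in Theorem \ref{thm:smallest}, and a self-dual $\omega$ with $\supp\omega=\supp\mu$. Condition (T1) holds since $\mu\in\Lim_\Gamma$. The non-trivial elements of $H$ have non-trivial semisimple images, so they are $\omega$-transverse. As $H$ is finite, this gives (T2).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:finite}$]
Propositions \ref{prop:finite} and \ref{prop:criterion} show that (ii) implies (i) and the density statement.

Conversely, suppose that $H=H_i$ projects injectively to none of the $q$ simple factors. Choose $h_j\in H\setminus\{1\}$ with trivial $j$-th component, and for $\gamma\in\Gamma$ put $x_j=\gamma^jh_j\gamma^{-j}$. The commutator $[\cdots[[x_1,x_2],x_3],\dots,x_q]$ is trivial in every factor, hence in $\Gamma$. The same word is non-trivial in $H*\Z$, where the conjugates of $H$ by the elements of $\Z$ generate their free product. So $\gamma$ is not a partner of $H$.
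\end{proof}

\begin{rem}
Suppose that $\Gamma$ lies in a real form $G$ without compact factors. Then Theorem $\ref{thm:finite}$ also holds for finite subgroups $H_i$ of $G$ not contained in $\Gamma$. Indeed, apply Theorem $\ref{thm:smallest}$, with $k=\C$, to a simple factor of $G$ in place of $\Gamma$. Condition {\rm (T1)} still holds, because the limit cone of a Zariski dense subgroup of a real semisimple group has non-empty interior in the split Cartan subspace \cite{Be}.
\end{rem}

\subsection{Proof of Proposition \ref{prop:cyclic}}

We work in $\G_1(k)$ and write $h=su$. Conditions (T1) and (T2) are unaffected by conjugation. On a self-dual $V_\omega$, the operator $h^{-m}$ is the adjoint of $h^m$, so in \eqref{eq:safe} it suffices to consider $m\geq1$. Condition (T2) therefore follows once we know that
\begin{itemize}
\item[(A)] $h^m$ is $\omega$-transverse for every $m\geq1$, and
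\item[(B)] $\liminf_{m\to\infty}|\langle h^mv,v\rangle|/\|h^m\|>0$ for generic $[v]\in X_\omega(k)$.
\end{itemize}
We prepare two lemmas. The first turns non-vanishing into a uniform bound, and is the reason for using $F((t))$.

\begin{lem}\label{lem:recurrence}
Let $k=F((t))$, let $z_1,\dots,z_l\in k$ have absolute value $1$, and let $R_1,\dots,R_l\in k[X]$. Then the non-zero values of
\[
f(m)=\sum_jR_j(m)z_j^m\qquad(m\geq1)
\]
are bounded away from $0$.
\end{lem}

\begin{proof}
Write $z_j=c_j(1+t\epsilon_j)$ with $c_j\in F^\times$ and $\epsilon_j\in F[[t]]$. Since $F$ has characteristic zero, each coefficient of $(1+t\epsilon_j)^m$ is a polynomial in $m$. Hence
\[
f(m)=\sum_{i\geq i_0}Q_i(m,c_1^m,\dots,c_l^m)\,t^i
\]
for polynomials $Q_i\in F[X,Y_1,\dots,Y_l]$ independent of $m$. The ideal of all the $Q_i$ is generated by those with $i\leq i_1$, for some $i_1$. So $|f(m)|<|t|^{i_1}$ forces $f(m)=0$.
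\end{proof}

For the second lemma suppose $\nu\neq0$. Let $L$ be the standard Levi factor of $P_\nu$, and $N^-$ the unipotent radical of the opposite parabolic subgroup. Take $\alpha\in\supp\nu$ and a dominant weight $\eta$ with support $\{\alpha\}$, and put $\omega=\eta+\iota\eta$.

\begin{lem}\label{lem:Levi}
For every $l\in L$, the function $\Delta_\omega$ does not vanish identically on $lN^-$.
\end{lem}

\begin{proof}
The group $P_\nu$ stabilizes the line of $v_\eta$, and $N^-P_\nu$ is dense in $\G_1$. So $N^-v_\eta$ spans $V_\eta$. It follows that
\[
\Delta_\eta(ln)=\langle nv_\eta,l^{-1}v_{\iota\eta}\rangle\quad\text{and}\quad
\Delta_{\iota\eta}(ln)=\langle v_{\iota\eta},n^{-1}l^{-1}v_\eta\rangle
\]
are non-zero functions of $n\in N^-$. Since $N^-$ is irreducible, their product is non-zero.
\end{proof}

\begin{proof}[Proof in case {\rm (a)}, and in case {\rm (c)} with $\nu\neq0$]
After conjugation, $s\in\T(k)$ and $\log|\chi(s)|=\chi(\nu)$ for all $\chi$. Then $h\in L$. Choose $\alpha\in\supp\nu$, with $\iota\alpha\in\supp\nu$ in case (a), and take $\omega$ as above. The root $\alpha$ is unbounded on $\kappa(h^m)$, and $\iota\alpha$ on $\kappa(h^{-m})$. So (T1) holds.

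For $m\geq1$, the element $h^m$ has no eigenvalue $1$ on the Lie algebra of $N^-$. Hence every element of $h^mN^-$ is conjugate to $h^m$, and Lemma \ref{lem:Levi} gives (A).

Let $\pi$ be the projection of $V_\omega$ onto the sum of the weight spaces whose weights satisfy $\chi(\nu)=\omega(\nu)$, along the other weight spaces. Put $\rho=e^{\omega(\nu)}$. Then $\pi$ commutes with $h$, and $\|h^m(1-\pi)\|=o(\rho^m)$. For $v=nv_\omega$ with $n\in N^-$ we have $\pi v=v_\omega$, so
\[
\langle h^m\pi v,v\rangle=\pm\Delta_\omega(h^{-m}n).
\]
By Lemma \ref{lem:Levi}, a generic $[v]$ therefore satisfies $\langle h^m\pi v,v\rangle\neq0$ for all $m\geq1$. Fix such a $v$.

In case (a), $\pi$ has rank one. So both $\|h^m\pi\|$ and $|\langle h^m\pi v,v\rangle|$ are positive constants times $\rho^m$, and (B) follows.

In case (c), the entries of $u^m$ are polynomials in $m$, and they are bounded because $|m|\leq1$ in $k$. So $\|h^m\|=O(\rho^m)$. The sequence $\omega(s)^{-m}\langle h^m\pi v,v\rangle$ has the form considered in Lemma \ref{lem:recurrence} and never vanishes. It is thus bounded away from $0$, and (B) follows again.
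\end{proof}

\begin{proof}[Proof in case {\rm (c)} with $\nu=0$]
Take $\mu$ as in Theorem \ref{thm:smallest}, and a self-dual $\omega$ with $\supp\omega=\supp\mu$. Then (T1) holds, and (A) is given by Theorem \ref{thm:smallest} (iii). All eigenvalues of $h$ have absolute value $1$, so $\|h^m\|$ is bounded. By (A), for generic $[v]$ the sequence $\langle h^mv,v\rangle$ never vanishes. Lemma \ref{lem:recurrence} gives (B).
\end{proof}

\begin{proof}[Proof in case {\rm (b)}]
By the Jacobson--Morozov theorem in the centralizer of $s$, there is an $\mathfrak{sl}_2$-triple $(A,X,Y)$ fixed by $s$ with $u=\exp Y$. After conjugation, $A\in\h_+$. We have $\iota A=A$, because $A$ is conjugate to $-A$. Take a self-dual $\omega$ with $\supp\omega=\supp A$. The powers of $s$ are bounded, and a computation in $SL(2,\C)$ gives $\kappa(h^m)=(\log m)A+O(1)$. So (T1) holds.

Put $d=\omega(A)>0$. The extreme eigenvalues $\pm d$ of $A$ on $V_\omega$ are simple. Hence $Y^{d+1}=0$, the image of $Y^d$ is the lowest weight line, and $\langle Y^dv_\omega,v_\omega\rangle\neq0$. The element $s$ preserves the eigenspaces of $A$, and acts on the lowest weight line by a scalar $\zeta$ with $|\zeta|=1$. Thus $\|h^m\|=O(m^d)$ and
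\[
\langle h^mv,v\rangle=\frac{\zeta^mm^d}{d!}\langle Y^dv,v\rangle+O(m^{d-1}).
\]
This gives (B). For $v=v_\omega$ the error term is zero, since $v_\omega$ is orthogonal to all eigenspaces of $A$ but the lowest. This gives (A).
\end{proof}

\subsection{Elements of infinite order}

\begin{proof}[Proof of Theorem $\ref{thm:elements}$]
The condition on torsion elements is necessary by Theorem \ref{thm:finite}. By Propositions \ref{prop:criterion} and \ref{prop:finite}, it remains to find a table for $\langle h\rangle$ when $h\in I$ has infinite order.

Assume \eqref{item:trace}. Choose a simple factor $\G_1$ in which $h$ has infinite order, and let $su$ be the Jordan decomposition there.

Suppose first that $\G_1$ is not asymmetric, so that $\iota=1$. If $s$ has finite order, then $u\neq1$, and case (b) of Proposition \ref{prop:cyclic} applies to the inclusion $E\subset\C$. Otherwise some root takes a value at $s$ which is not a root of unity. Fact \ref{fact:Tits} (ii) gives a place with $\nu\neq0$, and case (a) applies.

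Suppose next that $\G_1$ is asymmetric, hence simply laced. Let $z\in E$ be a transcendental trace of an element of $\Gamma$ on the Lie algebra of $\G_1$. Extend it to a transcendence basis $z,z_2,\dots,z_l$ of $E$, and let $F$ be an algebraic closure of $\Q(z_2,\dots,z_l)$. By Puiseux's theorem, $E$ embeds into $F((t))$ with $z=t^{-e}$ for some $e\geq1$. At this place $|z|>1$, so that element has an eigenvalue of absolute value greater than $1$. Thus $\Gamma$ is unbounded, and case (c) applies.

Finally assume \eqref{item:discrete}. As $\Gamma$ is discrete, $\langle h\rangle$ is unbounded in some simple factor $\G_1(\C)$. We use the inclusion $E\subset\C$. If $\nu=0$, then $u\neq1$ and case (b) applies. Suppose $\nu\neq0$. The hyperbolic part of $h$ lies in $G$, and is conjugate to its inverse because the restricted Weyl group of $G$ contains $-1$. Hence $\iota\nu=\nu$, and case (a) applies.
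\end{proof}

\end{document}
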